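\documentclass{amsart}
\title{Strictly commutative models for $N_\infty$ ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gJ}{\mathsf{J}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Com}{\mathbf{CMon}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Env}{\mathbf{Env}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\bx}{\mathop{\boxtimes}\nolimits}
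\newcommand{\sm}{\bigwedge\nolimits}
\newcommand{\pp}{\mathop{\square}\nolimits}
\newcommand{\sq}{\mathbin{\square}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{cex}[defn]{Counterexample}
\newtheorem{const}[defn]{Construction}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newtheorem*{thm1}{Theorem \ref{thm:realize}}
\newtheorem*{thm2}{Theorems \ref{thm:quillen} and \ref{thm:comm}}
\newtheorem*{thm3}{Theorems \ref{thm:modules} and \ref{thm:norms}}
\newtheorem*{prob*}{Problem}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We realize every indexing system by an $N_\infty$ operad that satisfies Hopkins' lemma, and we deduce that $N_\infty$ ring spectra of every type are modeled by strictly commutative monoids. This extends Blumberg and Hill's point-set theory of modules and norms from linear isometries operads to all $N_\infty$ operads over a finite group.
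\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An $E_\infty$ ring spectrum was originally defined to be a spectrum with an action of the linear isometries operad $\cL$ \cite{May}. This definition is well suited to constructing examples, but it does not come with a tensor product of modules, and so it is hard to do commutative algebra with it. Elmendorf, Kriz, Mandell, and May \cite{EKMM} removed this difficulty by building $\cL$ into the smash product. In their category, an $E_\infty$ ring is simply a commutative monoid, and its modules are symmetric monoidal for formal reasons.

Their construction depends on two point-set properties of $\cL$. The first is Hopkins' lemma, which says that composition induces a homeomorphism
\[
\cL(2) \times_{\cL(1) \times \cL(1)} \big( \cL(m) \times \cL(n) \big) \cong \cL(m+n) \qquad (m,n \geq 1).
\]
It makes the new smash product associative. The second says that the orbit space $\cL(2)/(\cL(1) \times \cL(1))$ is a point, and it provides a unit. Neither property is homotopy invariant. Nonequivariantly, this does no harm, because any $E_\infty$ operad can be traded for $\cL$.

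Now let $G$ be a finite group. Then there are many inequivalent kinds of homotopy coherent commutative ring $G$-spectra, which are distinguished by the multiplicative norms that they carry. Commutative orthogonal ring $G$-spectra have all norms \cite{HHR}, but their localizations can have fewer \cite{HH}. Blumberg and Hill \cite{BH1} introduced $N_\infty$ operads to describe the possibilities. The homotopy type of an $N_\infty$ operad is determined by its indexing system, which lists the finite $H$-sets for which it has a norm, and every indexing system occurs \cite{BP,GW,Rub1}.

In \cite{BH2}, Blumberg and Hill carried out the program of \cite{EKMM} for the linear isometries operad $\cL(U)$ of a $G$-universe $U$. They constructed a symmetric monoidal model for genuine $G$-spectra whose commutative monoids are $\cL(U)$-algebras, and they equipped the resulting categories of modules with internal norms. However, the indexing system of $\cL(U)$ is always \emph{saturated}: if $K \subset J \subset H$ and $H/K$ is admissible, then so is $H/J$ (cf.\ \cite{Rub2}). This is a severe restriction. It excludes some little discs operads \cite{BH1}, and when $G = C_{p^n}$, only $2^n$ of the $\frac{1}{n+2}\binom{2n+2}{n+1}$ indexing systems counted in \cite{BBR} are saturated. Thus \cite{BH2} leaves the following question open.

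\begin{prob*}
Given an arbitrary indexing system $\cI$, is there a symmetric monoidal model category of genuine $G$-spectra whose commutative monoids model the $N_\infty$ rings of type $\cI$, and whose module categories carry the norms listed in $\cI$?
\end{prob*}

We show that the answer is yes. Our method comes from Rubin \cite{Rub1}, who reduced the construction of $N_\infty$ operads to combinatorics. One builds an operad in $G$-sets, computes its fixed points, and then applies the functor $E$ that sends a set $X$ to the realization of $[k] \mapsto X^{k+1}$. Rubin used this method to control homotopy types. We use it to control point-set algebra. In Definition \ref{defn:hopkins}, we isolate three conditions that imply the two properties of $\cL$ above, and we call an operad that satisfies them a \emph{Hopkins operad}. These conditions make sense in $G$-sets, and $E$ preserves them.

\begin{thm1}
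Every indexing system $\cI$ is the indexing system of an $N_\infty$ Hopkins operad $\sL_\cI$, which depends functorially on $\cI$.
\end{thm1}

The operad $\sL_\cI$ determines a smash product $\boxtimes$, and we must then determine its homotopical behavior. Here there is a real difference from the linear case. A nonempty $H$-set $T$ is admissible for $\cL(U)$ exactly when there is an equivariant \emph{isomorphism} $U^{\oplus T} \cong U$, and the analogous statement fails for every operad whose indexing system is not saturated (Proposition \ref{prop:saturated}). The functor $E$ supplies a substitute, because it turns any pair of equivariant functions $X \rightleftarrows Y$ into inverse homotopy equivalences. It follows that every admissible indexed $\boxtimes$-product is naturally homotopy equivalent to the ordinary indexed smash product, without any cofibrancy hypothesis (Theorem \ref{thm:key}). From this we deduce our main results.

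\begin{thm2}
For every indexing system $\cI$, there is a closed symmetric monoidal model category $\sM^G_\cI$ and a strong symmetric monoidal Quillen equivalence from $\sM^G_\cI$ to orthogonal $G$-spectra. The commutative monoids in $\sM^G_\cI$ inherit a model structure. They have the same hammock localization as the algebras over any cellular $N_\infty$ operad with indexing system $\cI$.
\end{thm2}

Here ``cellular'' is the usual point-set hypothesis for changing operads (Definition \ref{defn:cellular}).

\begin{thm3}
Let $R$ be any commutative monoid in $\sM^G_\cI$. For $H \subset G$, the $H$-equivariant $R$-modules form a closed symmetric monoidal model category $\Mod^H_R$. There are strong symmetric monoidal norms $N_K^H : \Mod_R^K \to \Mod_R^H$, which are transitive and satisfy the double coset formula. If $H/K \in \cI$, then $N_K^H$ preserves cofibrant objects and the weak equivalences between them, and on free modules it is given by the Hill--Hopkins--Ravenel norm.
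\end{thm3}

The formal part of our theory follows \cite{EKMM} and \cite{BH2}. Rubin's method has also been used by Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo \cite{Chan} to construct pairings of $N_\infty$ operads, which are another structure that is not homotopy invariant. We discuss further related work in \S\ref{subsec:compare}.

\subsection*{Organization}
We review $N_\infty$ operads and define Hopkins operads in \S\ref{sec:hopkins}, and we construct $\sL_\cI$ in \S\ref{sec:realize}. The product $\boxtimes$ is introduced in \S\ref{sec:box}, which also contains the key calculation. Model structures on modules and on commutative monoids are the subject of \S\ref{sec:model}, and norms are treated in \S\ref{sec:norms}. Those who know \cite{EKMM} will find the new ideas in \S\ref{sec:realize} and \S\ref{subsec:key}.

\subsection*{Conventions}
The group $G$ is finite, and $H_t$ is the stabilizer of a point $t$ in an $H$-set. We write $\Top$ for the category of compactly generated weak Hausdorff spaces and $\Sp$ for the category of orthogonal spectra. Operads are symmetric. Objects of $\Sp$ with an $H$-action are regarded as genuine $H$-spectra, indexed on a complete universe.

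\section{$N_\infty$ operads and Hopkins' lemma}\label{sec:hopkins}

This section fixes notation and states the results that we need from \cite{Rub1}. We then axiomatize the features of the linear isometries operad that are used in \cite{EKMM}.

\subsection{Equivariant operads}

Let $\sO$ be an operad in $G$-sets or $G$-spaces. It is convenient to index operations by finite sets. If $T$ has $n$ elements, we put
\[
\sO(T) = \sO(n) \times_{\Sigma_n} \mathrm{Bij}(\{1,\dots,n\},T).
\]
Every function $S \to T$ of finite sets, with fibers $S_t$, determines a composition map
\[
\gamma : \sO(T) \times \prod_{t \in T} \sO(S_t) \to \sO(S).
\]
In particular, $\sO(T)$ has a left action of the monoid $\sO(1)$ and a right action of the monoid $\sO(1)^T$. If $H \subset G$ and $T$ is an $H$-set, then we let $H$ act diagonally on $\sO(T)$. Thus $\sO(T)^H \cong \sO(n)^{\Gamma(T)}$, where $\Gamma(T) \subset G \times \Sigma_n$ is the graph of a permutation representation of $T$. If $S \to T$ is an $H$-map, then so is $\gamma$.

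\begin{defn}
A finite $H$-set $T$ is \emph{admissible} for $\sO$ if $\sO(T)^H \neq \varnothing$. Suppose that $\Sigma_n$ acts freely on $\sO(n)$ for all $n$, and that $\sO(0)^G$ and $\sO(2)^G$ are nonempty. If $\sO$ is an operad in $G$-sets, then we call it an \emph{$N$ operad}. If $\sO$ is an operad in $G$-spaces, and $\sO(T)^H$ is contractible for every admissible $H$-set $T$, then we call it an \emph{$N_\infty$ operad}.
\end{defn}

The admissible sets of an $N$ operad or an $N_\infty$ operad form an \emph{indexing system} \cite{BH1,Rub1}. This means that they include all trivial actions, and that they are closed under isomorphism, conjugation, restriction, subobjects, finite coproducts, and induction along admissible orbits. Decomposing $T$ into orbits gives the following consequence.

\begin{lem}\label{lem:fibers}
Suppose $U \to T$ is a map of finite $H$-sets. If $T$ is admissible and each fiber $U_t$ is an admissible $H_t$-set, then $U$ is admissible.
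\end{lem}

For a set $X$, let $EX$ be the geometric realization of the simplicial set $[k] \mapsto X^{k+1}$. We identify $X$ with the vertex set of $EX$. The functor $E$ preserves finite products, so it takes operads to operads. If a finite group $\Gamma$ acts on $X$, then $EX$ is a $\Gamma$-CW complex and $(EX)^\Gamma = E(X^\Gamma)$.

\begin{thm}[{\cite[Proposition 3.5 and Theorem 7.2]{Rub1}}]\label{thm:rubin}
\leavevmode
\begin{enumerate}
\item If $\sO$ is an $N$ operad, then $E\sO$ is an $N_\infty$ operad, and the two operads admit the same sets.
\item Every indexing system $\cI$ is the indexing system of an $N$ operad $\As(\cI)$ such that $\As(\cI)(0)$ and $\As(\cI)(1)$ are points. This operad is functorial in $\cI$.
\end{enumerate}
\end{thm}

\subsection{Hopkins operads}

Hopkins' lemma holds for $\cL$ because there is an isometric isomorphism $\mathbb{R}^\infty \oplus \mathbb{R}^\infty \cong \mathbb{R}^\infty$. Its inverse is not an operation in $\cL$, but the operad can still detect that the inverse exists.

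\begin{defn}\label{defn:hopkins}
Let $\sO$ be an operad in $G$-sets or $G$-spaces. An operation $q \in \sO(T)$ is \emph{invertible} if the partial composition map
\[
(-) \circ_s q : \sO(S) \to \sO\big( (S \setminus \{s\}) \sqcup T \big)
\]
is a bijection, respectively a homeomorphism, for every finite set $S$ and $s \in S$. We say that $\sO$ is a \emph{Hopkins operad} if
\begin{enumerate}[label=(H\arabic*)]
\item $\sO(0)$ is a point $*$,
\item there is an invertible operation $p \in \sO(2)^G$, and
\item the quotient $\sO(2)/(\sO(1) \times \sO(1))$ is a point.
\end{enumerate}
\end{defn}

The name is justified by the next result, which is the argument of \cite[\S I.5]{EKMM}.

\begin{lem}\label{lem:hopkins}
Let $\sO$ be a Hopkins operad.
\begin{enumerate}
\item If $T \neq \varnothing$, then the left $\sO(1)$-action on $\sO(T)$ is free on one generator, once we forget the $G$-action.
\item For every surjection $S \to T$, composition induces an isomorphism
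\[
\sO(T) \times_{\sO(1)^T} \prod_{t \in T} \sO(S_t) \cong \sO(S).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The identity is invertible, and composites of invertible operations are invertible. By (H2), there is therefore an invertible $q \in \sO(T)$ whenever $T \neq \varnothing$, and $a \mapsto \gamma(a;q)$ is an isomorphism $\sO(1) \to \sO(T)$. This proves (1). For (2), choose invertible operations $q_t \in \sO(S_t)$. They identify the left side with $\sO(T)$ and the map with $\gamma(-;(q_t))$, which is a composite of isomorphisms of the form $(-) \circ_t q_t$.
\end{proof}

\begin{ex}
For every $G$-universe $U$, the operad $\cL(U)$ is a Hopkins operad. Any $G$-equivariant isometric isomorphism $U \oplus U \to U$ is invertible, and (H3) is proved in \cite[\S I.8]{EKMM}. In fact, more is true. If $T$ is a nonempty admissible $H$-set, then each of the $H$-universes $U^{\oplus T}$ and $U$ embeds in the other. Hence they are isomorphic, and $\cL(U)(T)^H$ contains an invertible operation.
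\end{ex}

We cannot hope for this last property in general.

\begin{prop}\label{prop:saturated}
Let $\sO$ be an $N$ operad or an $N_\infty$ operad. Suppose that for all $H \subset G$ and all nonempty admissible $H$-sets $T$, there is an invertible operation in $\sO(T)^H$. Then the indexing system of $\sO$ is saturated.
\end{prop}

\begin{proof}
Suppose $K \subset J \subset H$ and $H/K$ is admissible. The $J$-set $J/K$ is a subobject of the restriction of $H/K$, so there is an invertible $q \in \sO(J/K)^J$. Its translates form an $H$-fixed family $(q_t)_{t \in H/J}$ of invertible operations on the fibers of $H/K \to H/J$. Therefore $\gamma(-;(q_t)) : \sO(H/J) \to \sO(H/K)$ is an $H$-equivariant bijection. The target has a fixed point, so the source does, too.
\end{proof}

Thus, our task is to invert a binary operation while leaving the norms alone.

\section{Realizing indexing systems by Hopkins operads}\label{sec:realize}

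In this section, we enlarge $\As(\cI)$ to a discrete Hopkins operad, and we check that this creates no new admissible sets. We then apply $E$ and prove Theorem \ref{thm:realize}.

\subsection{The countable envelope}

The following category is a countable version of the PROP generated by an operad \cite{BV}.

\begin{const}\label{const:env}
Let $\sO$ be an operad in $G$-sets such that $\sO(0)$ and $\sO(1)$ are points. Define a category $\Env(\sO)$ as follows.
\begin{enumerate}
\item The objects are the finite or countably infinite sets.
\item A morphism $A \to B$ is a pair $(f,x)$, where $f : A \to B$ is a function with finite fibers and $x$ is a family of \emph{labels} $x_b \in \sO(f^{-1}b)$, indexed by $b \in B$.
\item The composite of $(f,x) : A \to B$ and $(g,y) : B \to C$ is $(gf,z)$, where $z_c = \gamma(y_c ; (x_b)_{b \in g^{-1}c})$.
\end{enumerate}
The group $G$ acts on hom sets through its action on labels, and composition is equivariant. An injective function has exactly one labeling, so we may regard injections as $G$-fixed morphisms. Disjoint union makes $\Env(\sO)$ into a symmetric monoidal category enriched in $G$-sets, whose coherence isomorphisms are the usual bijections.

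Let $\sD_\sO$ be the endomorphism operad of $\bN$ in $\Env(\sO)$. Explicitly,
\[
\sD_\sO(T) = \Env(\sO)(T \times \bN , \bN) \qquad\text{and}\qquad \gamma(u;(v_t)) = u \circ \coprod_{t \in T} v_t .
\]
\end{const}

\begin{prop}\label{prop:admD}
If $\sO$ is an $N$ operad such that $\sO(0)$ and $\sO(1)$ are points, then $\sD_\sO$ is an $N$ operad with the same admissible sets.
\end{prop}

\begin{proof}
Suppose that a permutation $\sigma$ of $T$ fixes $(f,x) \in \sD_\sO(T)$. Then $\sigma \times \id$ preserves each fiber $f^{-1}b$, and its restriction to that fiber fixes $x_b$. Since the symmetric groups act freely on $\sO$, each of these restrictions is the identity. Hence $\sigma = \id$.

Now let $T$ be a finite $H$-set. If $x \in \sO(T)^H$, then the projection $T \times \bN \to \bN$, with every fiber labeled by $x$, is an $H$-fixed point of $\sD_\sO(T)$. In particular, $\sD_\sO(0)^G$ and $\sD_\sO(2)^G$ are nonempty.

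Conversely, suppose $(f,x) \in \sD_\sO(T)^H$. Then $f(ht,m) = f(t,m)$ for all $h \in H$. Thus each fiber $f^{-1}b$ is a finite $H$-set, and it is admissible for $\sO$ because $x_b \in \sO(f^{-1}b)^H$. Every orbit of $T \times \{0\}$ lies in one of these fibers. The admissible sets of $\sO$ are closed under subobjects and coproducts, so $T$ is admissible for $\sO$.
\end{proof}

\begin{prop}\label{prop:hopD}
For any $\sO$ as in Construction \ref{const:env}, the operad $\sD_\sO$ is a Hopkins operad.
\end{prop}

\begin{proof}
The injection $\varnothing \to \bN$ is the only nullary operation. Any bijection $p : \bN \sqcup \bN \to \bN$ is a $G$-fixed isomorphism in $\Env(\sO)$, and $(-) \circ_s p$ is precomposition with the isomorphism $\id \sqcup p$. This proves (H1) and (H2).

For (H3), let $\sim$ be the equivalence relation on $\sD_\sO(2)$ generated by $u \sim u \circ (a \sqcup b)$, where $a,b \in \sD_\sO(1)$. Take $u,v \in \sD_\sO(2)$, and let $(f_1,f_2)$ and $(g_1,g_2)$ be their underlying functions $\bN \sqcup \bN \to \bN$. Each of $f_1,f_2,g_1,g_2$ has finite fibers, and so takes infinitely many values. By choosing one value at a time, we find injections $a_1,a_2,b_1,b_2 : \bN \to \bN$ such that the four functions
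\[
u_i = f_i a_i \qquad\text{and}\qquad v_i = g_i b_i \qquad (i = 1,2)
\]
are injective and have pairwise disjoint images. Injections have unique labelings, so $u \sim (u_1,u_2)$ and $v \sim (v_1,v_2)$.

Let $w : \bN \to \bN$ be an injection whose image is the union of the images of $u_1$ and $v_1$. Then $(w,u_2)$ is an injection, and both $u_1$ and $v_1$ factor through $w$. Hence $(u_1,u_2) \sim (w,u_2) \sim (v_1,u_2)$. The same argument in the second variable gives $(v_1,u_2) \sim (v_1,v_2)$, and therefore $u \sim v$.
\end{proof}

\subsection{Passing to topology}

The next lemma is elementary, but it is the source of the homotopy equivalences on which the rest of the paper depends.

\begin{lem}\label{lem:chaotic}
Let $M$ be a monoid in $H$-sets, and let $X$ and $Y$ be right $M$-objects in $H$-sets.
\begin{enumerate}
\item The natural map $EX/EM \to E(X/M)$ is a homeomorphism.
\item If $f,g : X \to Y$ are $H$-equivariant $M$-maps, then $Ef$ and $Eg$ are homotopic through $H$-equivariant $EM$-maps.
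\item If $f : X \to Y$ and $g : Y \to X$ are $H$-equivariant $M$-maps, then $Ef$ and $Eg$ are inverse homotopy equivalences of right $EM$-objects in $H$-spaces.
\end{enumerate}
The same statements hold for left actions.
\end{lem}

\begin{proof}
We have $X^{k+1}/M^{k+1} \cong (X/M)^{k+1}$, because we can act on one coordinate at a time. Since realization preserves colimits and finite products, this gives (1). For (2), apply $E$ to $(f,g) : \{0,1\} \times X \to Y$. We obtain an $H$-equivariant $EM$-map $E\{0,1\} \times EX \to EY$, which we restrict along a path from $0$ to $1$ in $E\{0,1\}$. Part (3) follows by applying (2) to the pairs $(gf,\id)$ and $(fg,\id)$.
\end{proof}

\begin{thm}\label{thm:realize}
For any indexing system $\cI$, let $\sD_\cI = \sD_{\As(\cI)}$ and $\sL_\cI = E\sD_\cI$. Then $\sL_\cI$ is an $N_\infty$ operad with indexing system $\cI$, it is a Hopkins operad, and it is functorial in $\cI$.
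\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:rubin} and Proposition \ref{prop:admD}. The operad $\sD_\cI$ is a Hopkins operad by Proposition \ref{prop:hopD}. Conditions (H1) and (H2) pass to $\sL_\cI$ because $E$ is a product-preserving functor, and (H3) passes to $\sL_\cI$ by Lemma \ref{lem:chaotic}(1). Finally, each of $\As(-)$, $\sD_{(-)}$, and $E$ is a functor.
\end{proof}

\section{Operadic smash products}\label{sec:box}

From now on, we fix $\cI$, we write $\sD = \sD_\cI$ and $\sL = \sL_\cI$, and we fix an invertible operation $p \in \sD(2)^G$. We suppress $\cI$ from the rest of our notation. In this section, we construct the product $\boxtimes$, compare it to the ordinary smash product, and identify its commutative monoids. The formal arguments in \S\ref{subsec:box} and \S\ref{subsec:cmon} are adapted from \cite[Chapters I and II]{EKMM}.

We treat spaces and spectra together. Let $\sV$ be either $\Top$ or $\Sp$. We write $\wedge$ and $\bS$ for its product and unit, $A \otimes X$ for the tensor of $X \in \sV$ with an unbased space $A$, and $\sV^H$ for the category of objects with an $H$-action.

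\subsection{The product $\boxtimes$}\label{subsec:box}

\begin{defn}
An \emph{$\sL$-object} is an object of $\sV$ with a left action of $\sL(1)$. Let $T$ be a finite $H$-set. An \emph{equivariant $T$-family} $X$ of $\sL$-objects consists of $\sL$-objects $X_t$ for $t \in T$, together with maps $h : X_t \to X_{ht}$ in $\sV$ for $h \in H$. We require these maps to define an $H$-action, and to satisfy $h(ax) = (ha)(hx)$ for $a \in \sL(1)$. When $T$ is a point, we obtain the category $\sV^H[\sL]$ of $H$-equivariant $\sL$-objects. A map in $\sV^H[\sL]$ is an \emph{underlying homotopy equivalence} if it is a homotopy equivalence in $\sV^H$.
\end{defn}

An equivariant $T$-family amounts to an object of $\sV^{H_t}[\sL]$ for one point $t$ in each orbit. Its indexed smash product $\sm_T X = \bigwedge_{t \in T} X_t$ is an object of $\sV^H$ with a compatible action of $\sL(1)^T$. When $\sV = \Sp$ and $T = H/K$, this is the Hill--Hopkins--Ravenel norm of the $K$-spectrum $X_{eK}$.

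\begin{const}
For a nonempty finite $H$-set $T$ and an equivariant $T$-family $X$, let
\[
\bx_T X = \sL(T) \otimes_{\sL(1)^T} \sm_T X \in \sV^H[\sL].
\]
Here $H$ acts diagonally, and $\sL(1)$ acts on the left of $\sL(T)$. When $T$ consists of two fixed points, we write $X_1 \boxtimes X_2$.

Give $\bS = \sL(0) \otimes \bS$ the trivial actions. The map $\sL(2) \to \sL(1)$ that sends $u$ to $\gamma(u;*,\id)$ induces a natural map
\[
\lambda : \bS \boxtimes X \to X.
\]
We say that $X$ is \emph{unital} if $\lambda$ is an isomorphism, and we let $\sM^H \subset \sV^H[\sL]$ be the full subcategory of unital objects.
\end{const}

Since $\wedge$ preserves colimits and tensors in each variable, Lemma \ref{lem:hopkins}(2) gives a natural $H$-equivariant isomorphism
\begin{equation}\label{eq:assoc}
\bx_{t \in T} \big( \bx_{S_t} X \big) \cong \bx_S X
\end{equation}
for every surjective $H$-map $S \to T$. These isomorphisms are induced by $\gamma$, so they are compatible with composition of surjections. In particular, $\boxtimes$ is coherently associative and commutative.

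\begin{prop}\label{prop:monoidal}
The category $\sM^H$ is bicomplete, and it is closed symmetric monoidal with product $\boxtimes$ and unit $\bS$. Its colimits and tensors are computed in $\sV^H$. The functor $\bS \boxtimes (-)$ is right adjoint to the inclusion $\sM^H \subset \sV^H[\sL]$, with counit $\lambda$.
\end{prop}

\begin{proof}
The functor $X \boxtimes (-)$ is given by tensoring with a bimodule over the monoid $\sL(1) \otimes \bS$ in $\sV^H$. Hence it preserves tensors and has a right adjoint on $\sV^H[\sL]$.

Let $\rho : X \boxtimes \bS \to X$ be the composite of $\lambda$ with the symmetry. Under \eqref{eq:assoc}, we have
\[
\lambda_{X \boxtimes Y} = \lambda_X \boxtimes \id_Y \qquad\text{and}\qquad \rho_X \boxtimes \id_Y = \id_X \boxtimes \lambda_Y .
\]
Indeed, both sides of each equation are induced by the map $\sL(3) \to \sL(2)$ that inserts $*$ at the position of $\bS$. By (H3), the map $\lambda_\bS = \rho_\bS$ is an isomorphism. It follows that $\lambda_{\bS \boxtimes X} = \id_\bS \boxtimes \lambda_X$ is an isomorphism for every $X$. Therefore $\sM^H$ is coreflective, with coreflection $\bS \boxtimes (-)$. Since this functor preserves colimits and tensors, the claims about limits, colimits, and tensors follow.

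The first equation above shows that $\sM^H$ is closed under $\boxtimes$, and the second is the triangle axiom. We obtain internal homs by coreflecting the right adjoint of $X \boxtimes (-)$.
\end{proof}

Taking $\sV = \Top$, we see that $\sL(T)/\sL(1)^T$ is a point for every nonempty $T$. Therefore $\bx_T \bS \cong \bS$ equivariantly, for either choice of $\sV$.

\subsection{The key calculation}\label{subsec:key}

The object $\bx_T X$ is a quotient by an action that is far from free. Nevertheless, it has the expected homotopy type whenever $T$ is admissible.

\begin{thm}\label{thm:key}
Let $T$ be a nonempty admissible $H$-set, and choose $q \in \sD(T)^H$. For every equivariant $T$-family $X$ of $\sL$-objects, the natural map
\[
\theta_q : \sm_T X = \{q\} \otimes \sm_T X \longrightarrow \bx_T X
\]
is a homotopy equivalence in $\sV^H$.
\end{thm}

\begin{proof}
Consider the functions
\[
f : \sD(1)^T \to \sD(T), \quad f(a) = \gamma(q;a), \qquad\qquad g : \sD(T) \to \sD(1)^T, \quad g(u) = (u_t)_{t \in T},
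\]
where $u_t$ is obtained from $u$ by inserting $*$ into every input except $t$. Both are $H$-equivariant, because $q$ and $*$ are fixed. The function $f$ is a map of right $\sD(1)^T$-sets by associativity. The same is true of $g$, because $\gamma(a;*) = *$ for every $a \in \sD(1)$.

By Lemma \ref{lem:chaotic}(3), the map $Ef : \sL(1)^T \to \sL(T)$ is a homotopy equivalence of right $\sL(1)^T$-objects in $H$-spaces. The functor $(-) \otimes_{\sL(1)^T} \sm_T X$ preserves homotopies, and it takes $Ef$ to $\theta_q$.
\end{proof}

\begin{cor}\label{cor:key}
For all $X,Y \in \sV^H[\sL]$, the maps $\theta_p : X \wedge Y \to X \boxtimes Y$ and $\lambda : \bS \boxtimes X \to X$ are homotopy equivalences in $\sV^H$.
\end{cor}

\begin{proof}
The first claim is a special case of Theorem \ref{thm:key}. The composite $\lambda \theta_p : \bS \wedge X \to X$ is the action of the point $\gamma(p;*,\id) \in \sL(1)^G$. It is equivariantly homotopic to the identity because $\sL(1)^G$ is contractible, and the second claim follows.
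\end{proof}

\subsection{Commutative monoids}\label{subsec:cmon}

Write $\Alg_\sL(\sV^G)$ for the category of $\sL$-algebras in $\sV^G$, and $\Com(\sM^G)$ for the category of commutative monoids in $\sM^G$. A map in either category is a \emph{weak equivalence} if its underlying map is a genuine weak equivalence of $G$-spaces or a genuine stable equivalence of $G$-spectra.

\begin{thm}\label{thm:strict}
The category $\Com(\sM^G)$ is isomorphic to the full subcategory of $\Alg_\sL(\sV^G)$ spanned by the algebras whose underlying $\sL$-object is unital. For every $\sL$-algebra $A$, the object $\bS \boxtimes A$ is a commutative monoid in $\sM^G$, and $\lambda : \bS \boxtimes A \to A$ is a map of $\sL$-algebras and an underlying homotopy equivalence. Consequently, the inclusion $\Com(\sM^G) \subset \Alg_\sL(\sV^G)$ induces a Dwyer--Kan equivalence of hammock localizations.
\end{thm}

\begin{proof}
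Let $A \in \sV^G[\sL]$. We claim that an extension of the $\sL(1)$-action to an $\sL$-algebra structure is the same as a pair of maps $\eta : \bS \to A$ and $\mu : A \boxtimes A \to A$ in $\sV^G[\sL]$, such that $\mu$ is associative and commutative and $\mu \circ (\eta \boxtimes \id) = \lambda$.

Given an $\sL$-algebra, we take $\eta$ and $\mu$ to be induced by the actions of $\sL(0)$ and $\sL(2)$. Conversely, suppose we are given $\eta$ and $\mu$. Iterating $\mu$ gives a map $\bx_T A \to A$ for every nonempty finite set $T$, which does not depend on an order or a bracketing. Thus we obtain maps $\sL(T) \otimes \sm_T A \to A$, where we use $\eta$ if $T = \varnothing$. They are natural in bijections. They are compatible with composition along surjections, because \eqref{eq:assoc} is induced by $\gamma$. They are also compatible with inserting $*$ into one input of an operation in $\sL(T)$. When $|T| \geq 2$ this follows from the unit condition, and when $|T| = 1$ it says that $\eta$ is a map of $\sL$-objects. Any operadic composite is obtained by inserting copies of $*$ and then composing along a surjection, so $A$ is an $\sL$-algebra. By Lemma \ref{lem:hopkins}(2), an $\sL$-algebra structure is determined in arities at most $2$, so these constructions are inverse. They are natural in $A$, and this proves the first statement.

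For any $\sL$-algebra $A$, we give $\bS \boxtimes A$ the unit $\bS \cong \bS \boxtimes \bS \to \bS \boxtimes A$ and the product $(\bS \boxtimes A) \boxtimes (\bS \boxtimes A) \cong \bS \boxtimes (A \boxtimes A) \to \bS \boxtimes A$. Under this isomorphism, $\lambda_A \boxtimes \lambda_A$ corresponds to $\lambda_{A \boxtimes A}$, because both maps insert $*$ at the positions of $\bS$. Hence $\lambda_A$ is a map of algebras, and it is an underlying homotopy equivalence by Corollary \ref{cor:key}.

Thus the inclusion and $\bS \boxtimes (-)$ preserve weak equivalences, and both composites are naturally weakly equivalent to the identity. The last statement follows from \cite[\S 3]{DK}.
\end{proof}

\begin{rem}
When $\sV = \Top$, Corollary \ref{cor:key} shows that $\boxtimes$ preserves all weak equivalences. Thus Theorem \ref{thm:strict} presents $N_\infty$ spaces of type $\cI$ as the commutative monoids for a product that does not need to be derived.
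\end{rem}

\section{Model categories of modules and rings}\label{sec:model}

For the rest of the paper, $\sV = \Sp$. We begin by listing the properties of orthogonal $G$-spectra that we use. Then we construct model structures on modules, compare $\sM^G$ to $\Sp^G$, and lift a model structure to commutative monoids.

\subsection{Recollections}

We give $\Sp^H$ the positive complete model structure of \cite[Appendix B]{HHR}. Its weak equivalences are the genuine stable equivalences. Its generating cofibrations are the maps
\[
\gI_H = \big\{ H_+ \wedge_K ( S^{-V} \wedge S^{n-1}_+ \to S^{-V} \wedge D^n_+ ) \big\},
\]
where $n \geq 0$, $K \subset H$, and $V$ is a $K$-representation with $V^K \neq 0$. We write $\gJ_H$ for a set of generating acyclic cofibrations. An \emph{$h$-cofibration} is a map with the homotopy extension property, and a spectrum is \emph{acyclic} if it is weakly equivalent to a point. We write $f \sq g$ for the pushout product of two maps and $\pp_T f$ for the indexed pushout product of an equivariant $T$-family of maps. The cofiber of a pushout product is the product of the cofibers.

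The following facts can be found in \cite[\S III.3]{MM} and \cite[Appendix B]{HHR}.
\begin{enumerate}[label=(S\arabic*)]
\item The category $\Sp^H$ is a topological, symmetric monoidal model category. Restriction and induction preserve cofibrations and weak equivalences. Cofibrations are $h$-cofibrations, and $h$-cofibrations are levelwise closed inclusions.
\item Smashing with a cofibrant spectrum preserves weak equivalences.
\item An $h$-cofibration is a weak equivalence if and only if its cofiber is acyclic. Wedges, pushouts along $h$-cofibrations, and colimits of transfinite sequences of $h$-cofibrations are invariant under weak equivalences of diagrams.
\item If $T \neq \varnothing$ and $f$ is an equivariant $T$-family of cofibrations, then $\pp_T f$ is a cofibration. The functor $\sm_T$ preserves weak equivalences between cofibrant families.
\end{enumerate}
By (S3), the $h$-cofibrations that are weak equivalences are closed under wedges, pushouts, and transfinite composites. We also note the following consequence of (S2).
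\begin{enumerate}[label=(S\arabic*),resume]
\item If $C$ is cofibrant and acyclic, then $X \wedge C$ is acyclic for every $X$.
\end{enumerate}
Indeed, if $X' \to X$ is a cofibrant replacement, then $X \wedge C \simeq X' \wedge C \simeq X' \wedge *$.

Smallness will not cause trouble. In each category that we consider, filtered colimits are computed on underlying spectra. The cardinality argument of \cite[Lemma 2.4.1]{Hov} then shows that every object is small relative to the maps that are levelwise closed inclusions.

\subsection{Model structures on modules}

Let $R$ be a commutative monoid in $\sM^G$. For $H \subset G$, let $\Mod_R^H$ be the category of $R$-modules in $\sM^H$. It is bicomplete and closed symmetric monoidal under $\boxtimes_R$. Colimits, induction, and smash products $M \wedge X$ with $H$-spectra $X$ are all computed on underlying spectra. Note that $\Mod_\bS^H = \sM^H$.

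For a nonempty finite $H$-set $T$, define
\[
P_T = \bS \boxtimes \Sigma^\infty_+ \sL(T) \in \sM^H \qquad\text{and}\qquad R_T = R \boxtimes P_T \in \Mod_R^H .
\]
We write $P_n$ and $R_n$ when $T = \{1,\dots,n\}$ has the trivial action. Lemma \ref{lem:hopkins}(2) gives isomorphisms $R_T \boxtimes_R R_{T'} \cong R_{T \sqcup T'}$, and the operation $p$ gives a $G$-equivariant isomorphism $R_1 \cong R_2$. The functor $R_T \wedge (-) : \Sp^H \to \Mod_R^H$ has a right adjoint
\[
\Omega_T M = \Hom_R(R_T,M) \cong \Hom_{\sL(1)}(P_T,M).
\]

\begin{lem}\label{lem:omega}
There is a natural homotopy equivalence of $H$-spectra $M \to \Omega_1 M$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:chaotic}(1), we have $P_1 \cong \Sigma^\infty_+ EB$, where $B = \sD(2)/(\sD(1) \times \{\id\})$. The map $\lambda : P_1 \to \Sigma^\infty_+ \sL(1)$ is induced by a $G$-equivariant map of left $\sD(1)$-sets $B \to \sD(1)$. There is also such a map in the other direction, namely $a \mapsto [\gamma(a;p)]$. By Lemma \ref{lem:chaotic}(3), it follows that $\lambda$ is a homotopy equivalence in $\Sp^G[\sL]$. Now apply $\Hom_{\sL(1)}(-,M)$.
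\end{proof}

By Corollary \ref{cor:key}, the underlying spectrum of $R_T$ is homotopy equivalent to $R \wedge \sL(T)_+$. Suppose $T$ is admissible, and choose $q \in \sD(T)^H$. Then $\sL(T)$ is $H$-contractible by Lemma \ref{lem:chaotic}(3). Therefore the map of modules $q : R_1 \to R_T$ induced by $a \mapsto \gamma(a;q)$ is an underlying homotopy equivalence. Let
\[
k_T : R_1 \to \Cyl_T
\]
be the inclusion of $R_1$ into the mapping cylinder of $q$.

\begin{defn}\label{defn:gens}
The \emph{projective} generators of $\Mod_R^H$ are the sets
\[
\gI = \{ R_1 \wedge i \mid i \in \gI_H \} \qquad\text{and}\qquad \gJ = \{ R_1 \wedge j \mid j \in \gJ_H \}.
\]
The \emph{complete} generators of $\Mod_R^H$ are the sets
\[
\gI = \{ H_+ \wedge_K (R_T \wedge i) \} \qquad\text{and}\qquad \gJ = \{ H_+ \wedge_K (R_T \wedge j) \} \cup \{ H_+ \wedge_K (k_T \sq i) \}.
\]
Here $K \subset H$, $i \in \gI_K$, $j \in \gJ_K$, and $T$ ranges over the isomorphism classes of nonempty admissible $K$-sets.
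\end{defn}

We use the projective generators for commutative monoids and the complete generators for norms. Counterexample \ref{cex:two} explains why we keep both.

\begin{thm}\label{thm:modules}
Each pair $(\gI,\gJ)$ in Definition \ref{defn:gens} generates a symmetric monoidal model structure on $\Mod_R^H$, whose weak equivalences are created in $\Sp^H$. In both cases:
\begin{enumerate}
\item cofibrations are $h$-cofibrations of underlying spectra, and
\item if $M$ is cofibrant, then $M \boxtimes_R (-)$ preserves all weak equivalences.
\end{enumerate}
Moreover, restriction and induction preserve complete cofibrations.
\end{thm}

\begin{proof}
We treat the complete case. For the projective case, take $K = H$ and $T = *$ throughout, omit the maps $k_T$, and use the isomorphism $R_2 \cong R_1$.

We verify the hypotheses of \cite[Theorem 2.1.19]{Hov}. The maps in $\gI$ are $h$-cofibrations of underlying spectra, so the same is true of all $\gI$-cofibrations. This proves (1), and it gives the required smallness. Note that $H_+ \wedge_K (R_T \wedge (-))$ takes every cofibration of $K$-spectra to an $\gI$-cofibration.

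The map $k_T$ is the composite of a pushout of $* \to R_T$ and a pushout of $R_1 \wedge \delta$, where $\delta$ is the inclusion $\{0,1\}_+ \to [0,1]_+$. Therefore
\begin{equation}\label{eq:twostep}
k_T \sq i \text{ is a composite of a pushout of } R_T \wedge i \text{ and a pushout of } R_1 \wedge (\delta \sq i).
\end{equation}
It follows that every map in $\gJ$ is an $\gI$-cofibration. The cofiber of $R_T \wedge j$ is acyclic by (S5). The cofiber of $k_T \sq i$ is the smash product of the mapping cone of $q$ with the cofiber of $i$, so its underlying spectrum is contractible. By (S1) and (S3), every relative $\gJ$-cell complex is an $\gI$-cofibration and a weak equivalence.

A map $f : M \to N$ is $\gI$-injective if and only if $\Omega_T f$ is an acyclic fibration in $\Sp^K$ for all $K$ and $T$. Such a map is $\gJ$-injective, and it is a weak equivalence by Lemma \ref{lem:omega}. Conversely, suppose $f$ is a $\gJ$-injective weak equivalence. Then each $\Omega_T f$ is a fibration, and each map
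\[
\Hom_R(\Cyl_T,M) \to \Hom_R(\Cyl_T,N) \times_{\Omega_1 N} \Omega_1 M
\]
is an acyclic fibration of $K$-spectra. Lemma \ref{lem:omega} implies that $\Omega_1 f$ is an acyclic fibration of $K$-spectra, and hence so is $\Hom_R(\Cyl_T,f)$. The projection $\Cyl_T \to R_T$ is a homotopy equivalence of modules, so $\Omega_T f$ is a weak equivalence. Thus $f$ is $\gI$-injective, and the model structure exists.

Induction preserves the generating cofibrations. Restriction takes them to cofibrations, by (S1), the double coset formula for induction, and the closure of $\cI$ under restriction and conjugation.

Next, we prove (2). For any $K$-spectrum $X$, we have
\[
\big( H_+ \wedge_K (R_T \wedge X) \big) \boxtimes_R N \cong H_+ \wedge_K \big( (P_T \boxtimes N) \wedge X \big).
\]
The underlying spectrum of $P_T$ is homotopy equivalent to $\bS$, so $P_T \boxtimes (-)$ preserves weak equivalences by Corollary \ref{cor:key}. By (S1) and (S2), statement (2) holds for the sources and targets of the maps in $\gI$. The same formula shows that $(-) \boxtimes_R N$ takes the maps in $\gI$ to $h$-cofibrations. Hence (2) holds for cell complexes by (S3), and then for their retracts.

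Finally, we check that the model structure is monoidal. By the double coset formula, the pushout product of two maps in $\gI$ is a wedge of inductions of maps $R_{T \sqcup T'} \wedge (i \sq i')$, where $T$ and $T'$ are admissible and $i$ and $i'$ are cofibrations. Therefore pushout products of cofibrations are cofibrations. If one of the two is acyclic, then the cofiber of the pushout product is the product of a cofibrant module and an acyclic module, so it is acyclic by (2). The unit axiom also follows from (2).
\end{proof}

\begin{cor}
A weak equivalence $R \to R'$ of commutative monoids induces a Quillen equivalence $\Mod_R^H \rightleftarrows \Mod_{R'}^H$ for either pair of model structures.
\end{cor}

\begin{proof}
Extension of scalars preserves the generators, and its right adjoint creates weak equivalences. The unit $M \to M \boxtimes_R R'$ is a weak equivalence for cofibrant $M$ by Theorem \ref{thm:modules}(2).
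\end{proof}

Now we take $R = \bS$ and compare to orthogonal spectra. Let $QM = * \otimes_{\sL(1)} M$ be the quotient of $M$ by its $\sL(1)$-action.

\begin{thm}\label{thm:quillen}
For either model structure on $\sM^H$, the functor $Q : \sM^H \to \Sp^H$ is a strong symmetric monoidal left Quillen equivalence. Moreover, there is a natural isomorphism $Q(\bx_T X) \cong \sm_T QX$ for every nonempty finite $H$-set $T$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:hopkins}(1), the space $* \times_{\sL(1)} \sL(T)$ is a point when $T \neq \varnothing$. This gives the isomorphisms $Q(\bx_T X) \cong \sm_T QX$. They are induced by the maps $\sL(T) \to *$, so they are compatible with \eqref{eq:assoc} and $\lambda$. Since $Q\bS = \bS$, the functor $Q$ is strong symmetric monoidal. We also see that $QP_T \cong \bS$.

By (H3), a spectrum with the trivial $\sL(1)$-action is unital. Therefore $Q$ is left adjoint to the trivial action functor, which creates weak equivalences. The functor $Q$ commutes with induction, and it sends $P_T \wedge i$, $P_T \wedge j$, and $k_T \sq i$ to the maps $i$, $j$, and $(\{0\}_+ \to [0,1]_+) \sq i$. Thus it is left Quillen.

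It remains to show that the unit $M \to QM$ is a weak equivalence when $M$ is cofibrant. If $T$ is an admissible $K$-set, then $P_T \to \bS$ is an underlying homotopy equivalence. Hence the unit is a weak equivalence on every object $H_+ \wedge_K (P_T \wedge X)$. The claim follows for cell complexes by (S3), and then for their retracts.
\end{proof}

\subsection{The homotopy theory of commutative monoids}

\begin{defn}\label{defn:cellular}
An operad $\sO$ in $G$-spaces is \emph{cellular} if each $\sO(n)$ has the homotopy type of a $G \times \Sigma_n$-CW complex, and the identity is a nondegenerate basepoint of the $G$-space $\sO(1)$.
\end{defn}

The operad $\sL$ is cellular, and so is the product of two cellular operads. Blumberg and Hill prove that a weak equivalence between cellular $N_\infty$ operads induces a Quillen equivalence between their categories of algebras in $\Sp^G$, where weak equivalences and fibrations of algebras are created in $\Sp^G$ \cite[Appendix A]{BH1}.

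\begin{thm}\label{thm:comm}
The category $\Com(\sM^G)$ has a cofibrantly generated model structure whose weak equivalences and fibrations are created in the projective model structure on $\sM^G$. If $\sO$ is any cellular $N_\infty$ operad with indexing system $\cI$, then the functors
\[
\Com(\sM^G) \longrightarrow \Alg_\sL(\Sp^G) \longrightarrow \Alg_{\sL \times \sO}(\Sp^G) \longleftarrow \Alg_\sO(\Sp^G)
\]
preserve underlying $G$-spectra and induce Dwyer--Kan equivalences of hammock localizations.
\end{thm}

\begin{proof}
The first functor is a Dwyer--Kan equivalence by Theorem \ref{thm:strict}. The other two are given by restriction along the projections $\sL \leftarrow \sL \times \sO \to \sO$, which are weak equivalences because $\sL$ and $\sO$ admit the same sets. Thus they are right Quillen equivalences that preserve all weak equivalences, and hence they are Dwyer--Kan equivalences.

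We turn to the model structure. Let $\Sym$ be the free commutative monoid functor on $\sM^G$. Suppose $i$ is a cofibration of $G$-spectra with cofiber $C$, and let $A \to B$ be a pushout of $\Sym(P_1 \wedge i)$ in $\Com(\sM^G)$. By Kan's transfer theorem \cite[Theorem 11.3.2]{Hir} and (S3), it will be enough to show that $A \to B$ is an $h$-cofibration of spectra, and that it is a weak equivalence if $C$ is acyclic.

As in any cocomplete closed symmetric monoidal category, $A \to B$ is the composite of a sequence $A = A_0 \to A_1 \to \cdots$, in which $A_{n-1} \to A_n$ is a pushout in $\sM^G$ of the map
\[
A \boxtimes \big( (P_1 \wedge i)^{\square n}/\Sigma_n \big) \cong (A \boxtimes P_n) \wedge_{\Sigma_n} i^{\square n}
\]
(see \cite[Appendix B]{Whi}). Inflation from $G$ to $G \times \Sigma_{n-1}$ preserves generating cofibrations. Thus (S4), applied to the $G \times \Sigma_n$-set $\{1,\dots,n\}$, shows that $i^{\square n}$ is a cofibration of $G \times \Sigma_n$-spectra. In particular, it is an $h$-cofibration. The functor $(A \boxtimes P_n) \wedge_{\Sigma_n} (-)$ preserves colimits and cylinders, so $A_{n-1} \to A_n$ is an $h$-cofibration.

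Since $A$ is unital, the cofiber of $A_{n-1} \to A_n$ is $A \boxtimes Z$, where $Z = \sL(n)_+ \wedge_{\Sigma_n} C^{\wedge n}$. By Corollary \ref{cor:key}, this is homotopy equivalent to $A \wedge Z$. Now suppose $C$ is acyclic. The space $\sL(n)$ is a $G \times \Sigma_n$-CW complex with cells of the form $(G \times \Sigma_n)/\Gamma(T) \times D^m$, where $T$ is an $n$-element $H$-set for some $H \subset G$. For each such $T$, the spectrum
\[
\big( (G \times \Sigma_n)/\Gamma(T) \big)_+ \wedge_{\Sigma_n} C^{\wedge n} \cong G_+ \wedge_H \sm_T C
\]
is cofibrant and acyclic by (S1) and (S4). Induction over the skeleta of $\sL(n)$ shows that $Z$ is a cofibrant and acyclic $G$-spectrum. Therefore $A \wedge Z$ is acyclic by (S5), and $A \to B$ is a weak equivalence by (S3).
\end{proof}

\section{Norms on module categories}\label{sec:norms}

In this last section, we construct the internal norms on modules over an arbitrary commutative monoid $R$ in $\sM^G$, and we show that the admissible ones can be derived. We close by comparing our results to earlier work.

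\subsection{Internal norms}

Equivariant families of $R$-modules are defined just as for $\sL$-objects. For every nonempty finite $H$-set $T$, the multiplication $\bx_T R \to R$ is a map of commutative monoids in $\sM^H$.

\begin{defn}
For an equivariant $T$-family $M$ of $R$-modules, let
\[
N_T M = R \boxtimes_{\bx_T R} \big( \bx_T M \big) \in \Mod_R^H ,
\]
and let $N_\varnothing M = R$. Identifying $\Mod_R^K$ with the category of equivariant $H/K$-families, we obtain a functor $N_K^H = N_{H/K} : \Mod_R^K \to \Mod_R^H$.
\end{defn}

If we forget the $H$-action, then $N_T M$ is just the $\boxtimes_R$-product of the modules $M_t$. The associativity isomorphisms of $\boxtimes_R$ are induced by \eqref{eq:assoc}, so they give equivariant isomorphisms $N_S M \cong N_T ( (N_{S_t} M)_{t \in T} )$ for all $H$-maps $S \to T$. Taking $S \to T$ to be a fold map, a map of orbits, or a decomposition into orbits, we find that $N_K^H$ is strong symmetric monoidal, that $N_J^H N_K^J \cong N_K^H$, and that $\mathrm{res}^H_J N_K^H M$ is the $\boxtimes_R$-product of the modules
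\[
N_{J \cap hKh^{-1}}^{J} \, \mathrm{res}^{hKh^{-1}}_{J \cap hKh^{-1}} \, c_h M \qquad ( JhK \in J \backslash H / K ).
\]
Similarly, suppose $U \to T$ is a surjective map of nonempty finite $H$-sets and $X$ is an equivariant $T$-family of spectra. Then Lemma \ref{lem:hopkins}(2) and the isomorphism $\bx_T \bS \cong \bS$ give a natural isomorphism
\begin{equation}\label{eq:normfree}
N_T \big( (R_{U_t} \wedge X_t)_{t \in T} \big) \cong R_U \wedge \sm_T X .
\end{equation}

The category of equivariant $T$-families of $R$-modules is equivalent to a product of categories $\Mod_R^{H_t}$. We give it the product of the complete model structures.

\begin{thm}\label{thm:norms}
Let $T$ be a nonempty admissible $H$-set, and use the complete model structures.
\begin{enumerate}
\item The functor $N_T$ preserves cofibrant objects and weak equivalences between cofibrant objects.
\item For every equivariant $T$-family $X$ of spectra, there is a natural weak equivalence of $R$-modules $R_1 \wedge \sm_T X \to N_T(R_1 \wedge X)$.
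\end{enumerate}
\end{thm}

Thus the cofibrant modules are closed under $\boxtimes_R$, restriction, conjugation, and admissible norms, and all of these functors preserve weak equivalences between them. It follows that the isomorphisms above, for admissible orbits, also hold for the derived functors. Part (2) says that the derived norm of a free module $R \wedge X$ is the free module on the Hill--Hopkins--Ravenel norm of $X$. When $R = \bS$, Theorem \ref{thm:quillen} identifies the two derived norms on all objects.

\begin{rem}
Part (2) fails for every inadmissible $T$, already when $R = \bS$. Indeed, \eqref{eq:normfree} shows that $N_T(P_1 \wedge X)$ is homotopy equivalent to $\sL(T)_+ \wedge \sm_T X$, and the geometric $H$-fixed points of this spectrum vanish because $\sL(T)^H = \varnothing$. Thus $\cI$ can be read off from the product $\boxtimes$.
\end{rem}

\subsection{The proof of Theorem \ref{thm:norms}}

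In what follows, pushout products of maps of modules are formed using $\boxtimes_R$, and $\pp_\varnothing f$ is the map $* \to R$. We need a standard filtration (cf.\ \cite[Appendices A and B]{HHR}).

\begin{lem}\label{lem:filtration}
Let $T$ be a nonempty finite $H$-set, and let $f : X \to Y$ and $g : Y \to Z$ be maps of equivariant $T$-families of $R$-modules.
\begin{enumerate}
\item If $g$ is a pushout of $g'$, then $\pp_T g$ is a pushout of $\pp_T g'$.
\item The map $\pp_T (gf)$ is a composite of pushouts of the maps
\[
\bigvee_{S \subset T, \, |S| = k} (\pp_S g) \sq (\pp_{T \setminus S} f) \qquad (0 \leq k \leq |T|).
\]
\item The map $N_T g$ is a composite of pushouts of the maps
\[
\bigvee_{S \subset T, \, |S| = k} (\pp_S g) \boxtimes_R N_{T \setminus S} Y \qquad (1 \leq k \leq |T|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Whether a square of equivariant maps is a pushout can be checked after forgetting the $H$-actions. Thus (1) follows by changing one variable at a time.

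For (2), let $W$ be the diagram indexed on $\{0 < 1 < 2\}^T$ that we get by multiplying the diagrams $X_t \to Y_t \to Z_t$ together. For a downward closed subset $B$, let $W(B)$ be the colimit of $W$ over $B$. Adjoining a minimal element $e$ of the complement of $B$ changes $W(B)$ by a pushout of the latching map $\mathrm{colim}_{e' < e} W(e') \to W(e)$. If $e \in \{1,2\}^T$ and $S = e^{-1}(2)$, then this latching map is $(\pp_S g) \sq (\pp_{T \setminus S} f)$.

Let $B_0$ be the set of all $e$ that take the value $0$. The subset $B_0 \cap \{0,2\}^T$ is cofinal in $B_0$, because replacing each $1$ by a $2$ is left adjoint to its inclusion. Hence $W(B_0)$ is the source of $\pp_T(gf)$. Now adjoin the elements $e \in \{1,2\}^T$ with $|e^{-1}(2)| = k$, for $k = 0,\dots,|T|$ in turn. Each stage is $H$-invariant, and (2) follows. Part (3) is the case $X = *$ of this filtration, where the stage $k = 0$ produces $N_T Y$.
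\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
By \eqref{eq:normfree}, we have $N_T(R_1 \wedge X) \cong R_T \wedge \sm_T X$. Since $q : R_1 \to R_T$ is an underlying homotopy equivalence, this proves (2).

We turn to (1). A wedge indexed by a finite $H$-set is a wedge of modules induced from stabilizers, so by Theorem \ref{thm:modules}, indexed wedges of (acyclic) cofibrations are (acyclic) cofibrations. Say that a map $f$ of equivariant $T$-families is \emph{good} if $\pp_S f$ is a cofibration in $\Mod_R^K$ for every subgroup $K \subset H$ and nonempty $K$-subset $S \subset T$. Note that every such $S$ is an admissible $K$-set. By Lemma \ref{lem:filtration} and the pushout product axiom, good maps are closed under pushouts and finite composites.

First, we show that the generators are good. Consider a family of the form
\begin{equation}\label{eq:basic}
f_t = \bigvee_{a \in A_t} R_{U_a} \wedge i_a .
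\end{equation}
Here $U \to A \to T$ are maps of finite $H$-sets, each fiber $U_a$ is a nonempty admissible $H_a$-set, and $(i_a)$ is an equivariant $A$-family of cofibrations of spectra. Distributing products over wedges and using \eqref{eq:normfree} gives
\[
\pp_S f \cong \bigvee_{\sigma} R_{\sigma^* U} \wedge \pp_{s \in S} i_{\sigma(s)} ,
\]
where $\sigma$ ranges over the $K$-set of sections of $A \to T$ over $S$, and $\sigma^* U = \coprod_{s \in S} U_{\sigma(s)}$. The $K_\sigma$-set $\sigma^* U$ is admissible by Lemma \ref{lem:fibers}, and $\pp_{s \in S} i_{\sigma(s)}$ is a cofibration of $K_\sigma$-spectra by (S4). Therefore $f$ is good. Every generating cofibration of $T$-families has the form \eqref{eq:basic}. By \eqref{eq:twostep}, every generating acyclic cofibration is a finite composite of pushouts of such maps. Hence all generators are good.

Next, we show that $\pp_S g$ is an \emph{acyclic} cofibration if $g$ is a generating acyclic cofibration. The cofiber of $g$ has the form $R \boxtimes C$, where $C$ is the cofiber of the corresponding generator over $\bS$. Each $C_t$ is either a point, or it is induced from the cofiber of some map $P_U \wedge j$ or $k_U \sq i$ with $U$ admissible. In all cases, its underlying $H_t$-spectrum is homotopy equivalent to a cofibrant, acyclic spectrum. Thus the underlying family of $C$ is homotopy equivalent to a cofibrant, acyclic family $C'$. The cofiber of $\pp_S g$ is $R \boxtimes \bx_S C$. Since $S$ is admissible and $\sm_S$ preserves homotopies, Theorem \ref{thm:key} gives $K$-homotopy equivalences
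\[
R \boxtimes \bx_S C \simeq R \wedge \sm_S C \simeq R \wedge \sm_S C' .
\]
The last spectrum is acyclic by (S4) and (S5), as required.

Now we induct on $|T|$, for all $H$ at once. Suppose that $M$ is a cofibrant $T$-family, and that $M \to M'$ is a pushout of a generating (acyclic) cofibration. For any nonempty $S \subset T$, the set $T \setminus S$ is admissible for the stabilizer of $S$. Hence $N_{T \setminus S} M$ is either the unit $R$, or it is cofibrant by induction. By parts (1) and (3) of Lemma \ref{lem:filtration} and the last two paragraphs, $N_T M \to N_T M'$ is an (acyclic) cofibration.

The functor $N_T$ preserves retracts and filtered colimits, and $N_T(*) = *$. Therefore it preserves all cofibrations and acyclic cofibrations with cofibrant source. In particular, it preserves cofibrant objects, and Ken Brown's lemma \cite[Lemma 1.1.12]{Hov} shows that it preserves the weak equivalences between them.
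\end{proof}

The complete model structure is well adapted to norms, but it does not always lift to commutative monoids.

\begin{cex}\label{cex:two}
Let $G = C_4$, and let $\cI$ be the unsaturated indexing system whose nontrivial orbits are $C_2/e$ and $C_4/e$. Put $T = C_4/e$ and $X = S^{-1} \wedge S^1$. Then $P_1 \wedge X \to P_T \wedge X$ is a weak equivalence between cofibrant objects in the complete model structure. Since $S^{-V} \wedge S^V \to \bS$ is a weak equivalence for every representation $V$, the induced map on symmetric squares is weakly equivalent to
\[
\Sigma^\infty_+ \big( \sL(2)/\Sigma_2 \big) \to \Sigma^\infty_+ \big( \sL(\{1,2\} \times T)/\Sigma_2 \big).
\]
The $G$-fixed points of each orbit space have one component for each homomorphism $G \to \Sigma_2$ whose graph fixes a point upstairs. There is one such homomorphism on the left, because $C_4/C_2$ is inadmissible. There are two on the right, because all free $C_4$-sets are admissible. Therefore this map is not an equivalence on geometric fixed points, and $\Sym$ cannot be left Quillen for the complete model structure.
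\end{cex}

\subsection{Comparisons with other strict models}\label{subsec:compare}

The closest precedent for our work is \cite{BH2}. Blumberg and Hill also work with actions of the unary part of an operad on orthogonal $G$-spectra, and they also pass to unital objects as in \cite{EKMM}. When $\cI$ is the indexing system of $\cL(U)$, their commutative monoids and ours model the same homotopy theory by Theorem \ref{thm:comm}. What is new here is that $\cI$ is arbitrary.

Hausmann's $G$-symmetric spectra \cite{Hau} give further strict models. They depend on a $G$-set universe, which governs the additive structure as well as the norms. Operads of injections between $G$-set universes do not realize all indexing systems, even for $C_4$ \cite[\S 3.2]{Rub1}. Construction \ref{const:env} avoids this obstruction by letting $G$ act on the labels instead of on the universe.

If we discard all non-injective functions from $\sD_\cI$, then we recover the nonequivariant operad of injections. Lenz and Schr\"oter \cite{LS} use that operad to build a simplicial analogue of the $*$-modules of Blumberg, Cohen, and Schlichtkrull \cite{BCS}. For linear isometries operads, comparisons between operadic and ordinary products that need no cofibrancy hypotheses go back to Mandell \cite{Man} in chain complexes and to Schwede \cite{Sch} in spaces. Theorem \ref{thm:key} is a result of the same kind, and its proof is short because $\sL_\cI$ is in the image of $E$.

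Lastly, there is an $\infty$-categorical theory of normed algebras and their modules, which begins with Bachmann and Hoyois \cite{BaHo}. Lenz, Linskens, and P\"utzst\"uck \cite{LLP} prove that $G$-spectra with all norms, in this sense, are modeled by strictly commutative $G$-symmetric ring spectra. Our results concern algebras over operads, for all indexing systems, and they do not use that comparison.

\end{document}
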